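\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Eigenvalue growth and finite type]
{Eigenvalue growth and the finite type condition in complex surfaces:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Jacobowitz characterized the pseudoconvex domains of finite type in a
complex surface by polynomial growth of the number of eigenvalues of size
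$O(k)$ of the $\dbar$-Neumann Laplacian twisted by the $k$-th power of a line
bundle. We prove their theorem using integration by parts, one-variable
calculus, and Bessel's inequality. The proof also improves their estimates in
both directions. In particular, for type $2m\ge4$ the number of such
eigenvalues is $O(k^{m+1/2})$, and this exponent is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

On a compact complex manifold of dimension $n$, the cohomology groups of the
powers $E^k$ of a holomorphic line bundle have dimension $O(k^n)$. In degree
zero this goes back to Siegel \cite{Siegel}. Demailly's holomorphic Morse
inequalities \cite{Demailly} give a precise bound in every degree, obtained by
counting the eigenvalues of size $O(k)$ of the complex Laplacian. On a domain
with boundary the relevant operator is the $\dbar$-Neumann Laplacian. For a
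non-degenerate Levi form, Morse inequalities were found by Berman
\cite{Berman}. Hsiao, Marinescu, and Zhu \cite{HMZ} recently obtained heat
kernel asymptotics and a semi-classical Weyl law under condition $Z(q)$. For
$(0,1)$-forms on a pseudoconvex domain in a surface, that condition is strict
pseudoconvexity.

When the Levi form degenerates, the eigenvalues detect the order of
degeneracy. Fu \cite{Fu} showed this for domains in $\C^2$, and Fu and
Jacobowitz extended his result to powers of a line bundle. Throughout the
paper, $\Omega\subset\subset X$ is a pseudoconvex domain with smooth boundary
in a hermitian complex surface, and $E$ is a hermitian holomorphic line bundle
over $\Omega$, smooth up to $b\Omega$. We write $N_k(\lambda)$ for the number
of eigenvalues in $[0,\lambda]$ of the $\dbar$-Neumann Laplacian on
$E^k$-valued $(0,1)$-forms (see Section~\ref{sec:laplacian}).

\begin{theorem}[{Fu--Jacobowitz \cite[Theorem 1.3]{FJ}}]\label{th:main}
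The boundary $b\Omega$ is of finite type if and only if, for every $C>0$, the
function $k\mapsto N_k(Ck)$ grows at most polynomially.
\end{theorem}

Our purpose is to give a short proof of this theorem. It is an immediate
consequence of the following estimates.

\begin{theorem}\label{th:bounds}
\textup{(1)} If $b\Omega$ has type at most $2m$, there is a constant $C_1$
such that
\[
N_k(\lambda)\le C_1(\lambda+k)^{m+1}\qquad(k\ge1,\ \lambda\ge0).
\]
When $m\ge2$, the exponent $m+1$ can be replaced by $m+\frac12$.

\textup{(2)} There is a constant $C_0$, depending only on $\Omega$, $E$, and
the metrics, with the following property. If some boundary point has type at
least $2m$ and $\eps>0$, then $N_k(C_0k)\ge k^{m/2-\eps}$ for all large $k$.
\end{theorem}

For comparison, Proposition~5.4 of \cite{FJ} gives $N_k(Ck)=O(k^{m+1})$, and
$o(k^{m+1})$ when $m\ge2$. Proposition~5.6 there bounds the type by $8M$ if
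$N_k(Ck)=O(k^M)$ for all $C$; part (2) gives $4M$ and needs only one value of
$C$. An example at the end of the paper shows that the exponent $m+\frac12$
cannot be lowered.

The proof in \cite{FJ}, the only one we know of, follows \cite{Fu} and
M\'etivier \cite{Metivier}. Its upper bound estimates the spectral kernel on
anisotropic bidiscs by means of two rescalings, a uniform subelliptic
estimate, an auxiliary operator on a half-space, and an iteration on singular
values. Its lower bound uses almost orthogonal forms built from a wavelet.
None of these steps is needed here. Nor do we quote Kohn's subelliptic
estimate \cite{Kohn72} or any regularity theorem. From the theory of the
$\dbar$-Neumann problem we take only the density of smooth forms in the
domain of the quadratic form.

The argument runs as follows. Let $\tau$ be a small multiple of $k^{-1/2}$. A
form of energy $O(k)$ has little mass within distance $\tau^{2m}$ of
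$b\Omega$, as one sees on the integral curves of a single real vector field.
The form is also close to its own average over boxes of size
$\tau\times\tau\times\sigma\times\sigma$, where $\sigma$ is comparable to the
smaller of $\tau$ and the distance to $b\Omega$. Bessel's inequality, applied
to these averages, then limits the number of orthonormal forms of this kind.
For the converse, we translate one test form many times, keeping the supports
disjoint.

Several of the ingredients are familiar. Lemma~\ref{lm:parts} is the
Morrey--Kohn--H\"ormander computation \cite{Hormander65}; its first two parts
are elementary counterparts of Kohn's observation \cite{Kohn79} that the
defining function and the Levi determinant are subelliptic multipliers. Thin
boundary strips are central to Catlin's work \cite{Catlin87}, and
Proposition~\ref{prop:boundary} is an uncertainty principle in the sense of
\cite{Fefferman}. Dall'Ara and Mongodi \cite{DM} combined a different
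uncertainty principle with sublevel set bounds to obtain sharp subelliptic
estimates on certain rigid domains. Smoothing along several flows at
different scales comes from H\"ormander \cite{Hormander67}, and counting by
Bessel's inequality is classical (see, e.g., \cite{LiYau}). The normal form
of Lemma~\ref{lm:normal} is due to Forn{\ae}ss and Sibony \cite{FS}. Test
forms made by cutting off holomorphic functions appear in
\cite{Catlin83,Fu,FJ}.

Section~\ref{sec:prelim} fixes the notation and carries out the integrations
by parts. Theorem~\ref{th:bounds} is proved in Section~\ref{sec:hearing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $\dbar$-Neumann Laplacian}\label{sec:laplacian}
Fix a defining function $r$ for $\Omega$ and put $\rho=-r$. The Chern
connection $\nabla$ of $E^k$ is smooth on $\ov\Omega$, preserves the metric,
and has curvature $O(k)$. For a vector field $Z$ and a section $v$ we write
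$Zv$ for $\nabla_Zv$. The $L^2$ norm and inner product over $\Omega$ are
$\|\cdot\|$ and $(\cdot,\cdot)$; a subscript indicates another region of
integration. Constants implied by $\lesssim$, $\approx$, and $O(\cdot)$ never
depend on $k$, on the sections involved, or on the parameters $\lambda$,
$\tau$, $\delta$.

The $\dbar$-Neumann Laplacian is the operator associated with the quadratic
form $Q_k(u)=\|\dbar u\|^2+\|\dbar^*u\|^2$ on $E^k$-valued $(0,1)$-forms. Let
$\D_k$ be the space of forms in the domain of $Q_k$ that are smooth on
$\ov\Omega$. It is dense in that domain for the norm
$(Q_k(u)+\|u\|^2)^{1/2}$; see \cite{Hormander65} or
\cite[Lemma 4.3.2]{ChenShaw}. As in the proofs in \cite{Fu,FJ}, eigenvalues
are understood in the min-max sense. Thus $N_k(\lambda)$ is the number of
$j\ge1$ for which
\[
\inf_{V\subset\D_k,\ \dim V=j}\ \ \sup_{u\in V,\ \|u\|=1}Q_k(u)\le\lambda .
\]
If $N_k(\lambda)$ is finite for all $\lambda$, then the spectrum is discrete
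and $N_k$ counts the eigenvalues with multiplicity.

A \emph{patch} is a small box $U$ in a real coordinate system, together with
an orthonormal frame $L_1,L_2$ of $(1,0)$-vector fields defined on a larger
box. For an \emph{interior patch}, the larger box is relatively compact in
$\Omega$. A \emph{boundary patch} is centered on $b\Omega$, has $\rho$ as its
last coordinate, and satisfies $L_1r=0$ and $L_2r>0$. Let $\Sk(U)$ be the
space of smooth sections of $E^k$ over $\ov\Omega$ with support in $U$.

Write $u=u_1\ov\omega_1+u_2\ov\omega_2$, where $\omega_1,\omega_2$ is the
dual frame. The boundary condition for $\D_k$ is $u_2=0$ on $b\Omega$, and
\begin{equation}\label{eq:dbar}
\begin{aligned}
\dbar u&=\big(\ov L_1u_2-\ov L_2u_1+O(|u|)\big)\,
\ov\omega_1\wedge\ov\omega_2,\\
\dbar^*u&=-L_1u_1-L_2u_2+O(|u|).
\end{aligned}
\end{equation}
The error terms come from derivatives of the frame and the volume form, so
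they are uniform in $k$. In a boundary patch, let
$\ell=\partial\dbar r(L_1,\ov L_1)/L_2r$. Since $[L_1,\ov L_1]$ annihilates
$r$, Cartan's formula gives
\begin{equation}\label{eq:bracket}
[L_1,\ov L_1]\equiv\ell\,(L_2-\ov L_2)\pmod{L_1,\ov L_1}.
\end{equation}
Pseudoconvexity means that $\ell\ge0$ on $b\Omega$.

\subsection{Integration by parts}
For $v\in\Sk(U)$ put
\[
\E(v)=\|L_1v\|^2+\|\ov L_1v\|^2+\|\ov L_2v\|^2+k\|v\|^2 .
\]

\begin{lemma}\label{lm:parts}
Let $U$ be a patch and let $v\in\Sk(U)$.
\begin{enumerate}
\item If $v=0$ on $b\Omega$, then $\|\nabla v\|^2\lesssim\E(v)$.
\item If $U$ is a boundary patch and $\delta>0$, then
$\int_{\{0<\rho<\delta\}}|\ell|\,|v|^2\,dV\lesssim\delta\,\E(v)$.
\item If $u\in\D_k$ is supported in $U$, then
$\E(u_1)+\E(u_2)\lesssim Q_k(u)+k\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v'\in\Sk(U)$ vanish on $b\Omega$. Moving both derivatives onto $v$ and
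using the curvature bound, we get
\begin{multline}\label{eq:parts}
(L_iv,L_jv')-(\ov L_jv,\ov L_iv')\\
=(\nabla_{[L_i,\ov L_j]}v,v')
+O\big((\|L_iv\|+\|\ov L_jv\|+k\|v\|)\,\|v'\|\big).
\end{multline}

(1) Taking $v'=v$ and $i=j$ gives
\begin{equation}\label{eq:dirichlet}
\|L_jv\|^2-\|\ov L_jv\|^2=O\big(\|\nabla v\|\,\|v\|+k\|v\|^2\big).
\end{equation}
Hence $\|\nabla v\|^2\lesssim\E(v)+\|\nabla v\|\,\|v\|$, which implies (1).

(2) The field $L_1$ is tangent to the boundary of $\Omega_a=\{\rho>a\}$ for
every $a\ge0$. So for $i=j=1$, formula \eqref{eq:parts} holds on $\Omega_a$
with no boundary condition. Take $v'=v$, and apply \eqref{eq:bracket}, the
identity $\langle L_2v,v\rangle=L_2|v|^2-\langle v,\ov L_2v\rangle$, and the
divergence theorem. Uniformly in $a$, this yields
\begin{equation}\label{eq:levi}
\|L_1v\|_{\Omega_a}^2-\|\ov L_1v\|_{\Omega_a}^2
=\int_{b\Omega_a}\ell\,|v|^2\,\frac{L_2r}{|dr|}\,dS
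+O\big(\sqrt k\,\|v\|\,\E(v)^{1/2}\big).
\end{equation}
The boundary integral is therefore $O(\E(v))$. Integration over $0<a<\delta$
gives $\int_{\{0<\rho<\delta\}}\ell\,|v|^2L_2r\,dV\lesssim\delta\,\E(v)$. By
pseudoconvexity, $|\ell|\le\ell+O(\delta)$ in this strip, and (2) follows.

(3) Put $D=\E(u_1)+\E(u_2)$ and $R=\sqrt k\,\|u\|\sqrt D$, so that
$k\|u\|^2\le R$. By (1), $\|\nabla u_2\|^2\lesssim D$. Apply \eqref{eq:parts}
with $v=u_1$, $v'=u_2$, and integrate the bracket term by parts onto $u_2$.
The result is
\[
(L_1u_1,L_2u_2)-(\ov L_2u_1,\ov L_1u_2)=O(R).
\]
Thus the cross terms cancel up to $O(R)$ when we square the principal parts
of \eqref{eq:dbar} and add, so
\[
\|L_1u_1\|^2+\|\ov L_2u_1\|^2+\|\ov L_1u_2\|^2+\|L_2u_2\|^2
\lesssim Q_k(u)+R .
\]
The same bound follows for $\|L_1u_2\|^2$ and $\|\ov L_2u_2\|^2$ from
\eqref{eq:dirichlet}. It follows for $\|\ov L_1u_1\|^2$ from \eqref{eq:levi}
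with $a=0$, where $\ell\ge0$, or from \eqref{eq:dirichlet} if the patch is
interior. Hence $D\lesssim Q_k(u)+\sqrt k\,\|u\|\sqrt D$, which implies (3).
\end{proof}

\section{Hearing the type of the boundary}\label{sec:hearing}

\subsection{The finite type condition}\label{sec:type}
In dimension two, the D'Angelo type of $p\in b\Omega$ equals the supremum of
the orders of contact of $b\Omega$ with nonsingular complex curves through
$p$. On a pseudoconvex boundary it is even or infinite. The type of $b\Omega$
is the supremum of the types of its points, and is finite if they all are.
For these geometric facts see \cite{DAngelo} and \cite[Section 3]{CD}.

Call holomorphic coordinates $(z,w)$, $w=s+it$, \emph{adapted} at $p$ if they
are centered and orthonormal at $p$ and, near $p$,
\[
\Omega=\{s+\psi(z,t)<0\},\qquad\psi(0)=0,\quad d\psi(0)=0 .
\]
Straightening a curve shows that $p$ has type at least $n\ge2$ exactly when
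$\psi(z,0)=O(|z|^n)$ in some adapted coordinates. The field
\begin{equation}\label{eq:L}
L=\frac{\partial}{\partial z}
-\frac{2\psi_z}{1-i\psi_t}\,\frac{\partial}{\partial w}
\end{equation}
annihilates $s+\psi$. Evaluating the complex Hessian of $s+\psi$ on $L$, we
see that on $b\Omega$ the function $\ell$ is a smooth positive multiple of
\begin{equation}\label{eq:levi-psi}
\psi_{z\bar z}+O(|\psi_z|).
\end{equation}
We need one lemma for each half of Theorem~\ref{th:bounds}.

\begin{lemma}\label{lm:sublevel}
Let $p$ have type at most $2m$. There are a boundary patch $U$ centered at
$p$, with coordinates $(x,y_1,y_2,\rho)$, and a constant $c>0$ with the
following properties. The field $T=\partial/\partial x$ is a linear
combination of $L_1$ and $\ov L_1$. For every $a>0$, the set
$\{|\ell|<ca^{2m-2}\}$ meets each segment of $U$ parallel to the $x$-axis in
a set of length at most $a$.
\end{lemma}

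\begin{proof}
Let $n$ be the type of $p$. Choose adapted coordinates with
$\psi(z,0)=P(z)+O(|z|^{n+1})$, where $P$ is a homogeneous polynomial of
degree $n$. If $P$ were harmonic, say $P=\Re(bz^n)$, the curve $w=-bz^n$
would have order of contact greater than $n$. So $P_{z\bar z}(\zeta)\ne0$ for
some $\zeta\ne0$. Let $T=\beta L_1+\ov\beta\,\ov L_1$, with the constant
$\beta$ chosen so that $Tz(p)=\zeta$.

The integral curve of $T$ through $p$ lies in $b\Omega$. If $x$ is its
parameter, then $z=\zeta x+O(x^2)$ and, by \eqref{eq:L},
$|dt/dx|\lesssim|\psi_z|\lesssim|x|^{n-1}+|t|$. Gronwall's inequality gives
$t=O(|x|^n)$. Along the curve, \eqref{eq:levi-psi} therefore equals
$P_{z\bar z}(\zeta)x^{n-2}+O(|x|^{n-1})$. Thus $T^j\ell(p)\ne0$ for $j=n-2$.
Since $T\rho=0$, we can choose a box $U$, with sides shorter than $1$, on
which $T=\partial/\partial x$ and $|\partial_x^j\ell|\gtrsim1$.

The rest is the usual sublevel set argument (cf.\ \cite{CCW}). A subset of a
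segment that has length greater than $a$ contains points $x_0,\dots,x_j$ at
mutual distances at least $a/(j+1)$, and necessarily $a<1$. The mean value
theorem for divided differences gives
\[
1\lesssim\Big|\sum_{i=0}^j\frac{\ell(x_i)}{\prod_{l\ne i}(x_i-x_l)}\Big|
\lesssim a^{-j}\max_i|\ell(x_i)| .
\]
So $|\ell|\gtrsim a^j\ge a^{2m-2}$ at some point of the subset.
\end{proof}

\begin{lemma}[cf.\ \cite{FS}]\label{lm:normal}
Let $p$ have type at least $2m$. There are adapted coordinates at $p$ in
which, for small $\tau>0$,
\begin{equation}\label{eq:flat}
|\psi|+\tau|\psi_z|\lesssim\tau^{2m}
\qquad\text{when }|z|\le\tau,\ |t|\le2\tau^m .
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to achieve
\begin{equation}\label{eq:induction}
\psi(z,0)=O(|z|^{2m}),\qquad\psi_t(z,0)=O(|z|^j)
\end{equation}
with $j=m$. For $j=1$ this is the hypothesis. With $\tilde r=s+\psi$, the
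conditions read $\tilde r(z,0)=O(|z|^{2m})$ and
$\Im\tilde r_w(z,0)=O(|z|^j)$. In this form, for $j\le m$, they do not depend
on the choice of defining function.

Suppose \eqref{eq:induction} holds for some $j<m$, and let $H$ be the part of
degree $j$ in the Taylor series of $\psi_t(z,0)$. At the boundary points with
$t=\pm|z|^m$, the nonnegative quantity \eqref{eq:levi-psi} equals
\[
\pm|z|^mH_{z\bar z}(z)+O(|z|^{m+j-1}).
\]
By homogeneity $H_{z\bar z}=0$, so $H=\Re(bz^j)$. The coordinates $z$ and
$w'=w(1-ibz^j)$ are again adapted, and $\{w'=0\}=\{w=0\}$. On this curve,
\[
2\tilde r_{w'}=\frac{1-i\psi_t(z,0)}{1-ibz^j}=1-iH+ibz^j+O(|z|^{j+1}),
\]
which has imaginary part $O(|z|^{j+1})$. So \eqref{eq:induction} holds with
$j+1$ in the new coordinates.
\end{proof}

\subsection{Interior estimates}\label{sec:interior}
We approximate a section by an average whose values are controlled by the
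$L^2$ norm. The type plays no role in this step.

\begin{proposition}\label{prop:interior}
Let $U$ be a patch. For all $k\ge1$ and all $\tau>0$ below a bound
independent of $k$, there is a linear map $A$ from $\Sk(U)$ to continuous
sections of $E^k$ such that
\begin{align}
\|v-Av\|&\le\tfrac14\|v\|+O\big(\tau\,\E(v)^{1/2}\big),\label{eq:approx}\\
|Av(q)|^2&\lesssim\big(\tau^{-4}+\tau^{-2}\rho(q)^{-2}\big)\|v\|^2
\qquad(q\in U\cap\Omega).\label{eq:pointwise}
\end{align}
\end{proposition}

\begin{proof}
Use the real frame $T_1=\Re L_1$, $T_2=\Im L_1$, $T_3=\Im L_2$,
$T_4=-\Re L_2$. In an interior patch put $\sigma=\tau$. In a boundary patch
put
\[
\sigma=\frac{\eta\rho\,\tau}{\eta\rho+\tau},\qquad\text{so that}\qquad
\frac1\sigma=\frac1\tau+\frac1{\eta\rho},
\]
where $\eta>0$ is small. Until $\eta$ is fixed, the constants do not depend
on it. In both cases $0\le\sigma\le\tau$ and $|d\sigma|\lesssim\eta$, and
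$\sigma v$ vanishes on $b\Omega$. Lemma~\ref{lm:parts}(1), applied to
$\sigma v$, gives
\begin{equation}\label{eq:weighted}
\|\sigma\nabla v\|\lesssim\tau\,\E(v)^{1/2}+\eta\|v\|.
\end{equation}
Moreover $T_1\sigma=T_2\sigma=T_3\sigma=0$ and $T_4\sigma\ge0$, because in a
boundary patch $T_1,T_2,T_3$ annihilate $\rho$ and $T_4\rho>0$.

Let $\sigma_1=\sigma_2=\tau$ and $\sigma_3=\sigma_4=\sigma$. For $0\le a\le1$
let $\phi_j^a(q)$ be the point reached from $q$ by following $T_j$ for time
$a\sigma_j(q)$. These maps keep points of $\Omega$ in $\Omega$ and satisfy
$\sigma_j\circ\phi_j^a\ge\sigma_j$. They differ from the identity by
$O(\tau+\eta)$ in $C^1$, so they are injective with Jacobian close to $1$.
Define
\[
A_jv(q)=\int_0^1v(\phi_j^a(q))\,da ,
\]
where each value of $v$ is carried back to $q$ by parallel transport along
the trajectory. Each $A_j$ enlarges supports by $O(\tau)$, so all sections
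below are supported where the frame is defined. Parallel transport is
unitary, and hence
\[
|A_jv|\le\int_0^1|v|\circ\phi_j^a\,da,\qquad
|v-A_jv|\le\int_0^1|\sigma_jT_jv|\circ\phi_j^a\,da .
\]
It follows that $\|A_jv\|\lesssim\|v\|$ and
$\|v-A_jv\|\lesssim\|\sigma_jT_jv\|$. Put $A=A_1A_2A_3A_4$. From
$I-A=\sum_jA_1\cdots A_{j-1}(I-A_j)$ and \eqref{eq:weighted} we get
\[
\|v-Av\|\lesssim\sum_j\|\sigma_jT_jv\|\lesssim\tau\,\E(v)^{1/2}+\eta\|v\|.
\]
Fixing $\eta$ small enough gives \eqref{eq:approx}.

The first three flows preserve $\sigma$. So $|Av(q)|$ is at most the mean of
$|v|\circ\Phi_q$ over $[0,\tau]^2\times[0,\sigma(q)]^2$, where
$\Phi_q(\xi)=e^{\xi_4T_4}e^{\xi_3T_3}e^{\xi_2T_2}e^{\xi_1T_1}q$. Since the
$T_j$ form a frame, $\Phi_q$ is a diffeomorphism on a fixed neighborhood of
$0$, with Jacobian bounded below uniformly in $q$. The Schwarz inequality
gives $|Av(q)|^2\lesssim\tau^{-2}\sigma(q)^{-2}\|v\|^2$, which implies
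\eqref{eq:pointwise}.
\end{proof}

\subsection{Boundary estimates}\label{sec:boundary}
The bound \eqref{eq:pointwise} is not integrable up to $b\Omega$. Finite type
allows us to discard a thin strip.

\begin{proposition}\label{prop:boundary}
Let $U$ be a patch as in Lemma~\ref{lm:sublevel}. For small $\tau>0$ and
$v\in\Sk(U)$,
\[
\int_{\{0<\rho<\tau^{2m}\}}|v|^2\,dV\lesssim\tau^2\,\E(v).
\]
\end{proposition}

\begin{proof}
Cut the range of $x$ into intervals $I$ of length between $\tau$ and $2\tau$,
and fix the other three coordinates. Lemma~\ref{lm:sublevel} with $a=\tau/2$
gives $\int_I|\ell|\,dx\gtrsim\tau^{2m-1}$. Hence
$\min_I|v|^2\lesssim\tau^{1-2m}\int_I|\ell|\,|v|^2\,dx$. The oscillation of
$|v|$ on $I$ is at most $\int_I|Tv|\,dx$, so
\[
\int_I|v|^2\,dx\lesssim\tau^{2-2m}\int_I|\ell|\,|v|^2\,dx
+\tau^2\int_I|Tv|^2\,dx .
\]
Sum over $I$ and integrate over $y_1$, $y_2$, and $0<\rho<\tau^{2m}$. The
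claim follows from Lemma~\ref{lm:parts}(2) and $\|Tv\|^2\lesssim\E(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}(1)]
Cover $\ov\Omega$ by finitely many patches $U_\alpha$, each either interior
or as in Lemma~\ref{lm:sublevel}. Choose real
$\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$ on
$\ov\Omega$. Let $A^\alpha$ be the operator of
Proposition~\ref{prop:interior} for $U_\alpha$. Let $B_\alpha$ be the part of
$U_\alpha\cap\Omega$ where $\rho<\tau^{2m}$, and let $G_\alpha$ be the rest.
For small $\tau$, the set $B_\alpha$ is empty in interior patches. Every
$v\in\Sk(U_\alpha)$ satisfies
$\|v\|\le\|v\|_{B_\alpha}+\|v-A^\alpha v\|+\|A^\alpha v\|_{G_\alpha}$. By
Proposition~\ref{prop:boundary} and \eqref{eq:approx},
\begin{equation}\label{eq:key}
\|v\|^2\lesssim\tau^2\,\E(v)+\|A^\alpha v\|_{G_\alpha}^2 .
\end{equation}

Let $J\le N_k(\lambda)$ be a positive integer. There are orthonormal forms
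$u^1,\dots,u^J\in\D_k$ with $Q_k(u^j)\le\lambda+1$. Since
$Q_k(\chi_\alpha u)\lesssim Q_k(u)+\|u\|^2$, Lemma~\ref{lm:parts}(3) gives
$\E(\chi_\alpha u_i^j)\lesssim\lambda+k$ for $i=1,2$. For fixed $\alpha$,
$i$, and $q$, the map $u\mapsto A^\alpha(\chi_\alpha u_i)(q)$ is linear, takes
values in a hermitian line, and has its norm bounded by \eqref{eq:pointwise}.
By Bessel's inequality,
\[
\sum_{j=1}^J|A^\alpha(\chi_\alpha u_i^j)(q)|^2
\lesssim\tau^{-4}+\tau^{-2}\rho(q)^{-2}.
\]
Apply \eqref{eq:key} to $v=\chi_\alpha u_i^j$ and sum over $\alpha$, $i$, $j$:
\begin{equation}\label{eq:count}
J\lesssim\tau^2(\lambda+k)J+\tau^{-4}
+\tau^{-2}\sum_\alpha\int_{G_\alpha}\rho^{-2}\,dV .
\end{equation}
Take $\tau^2=c_0/(\lambda+k)$, with $c_0$ a constant small enough that the
first term on the right can be absorbed. The integrals are $O(\tau^{-2m})$, so
$J\lesssim\tau^{-2m-2}\approx(\lambda+k)^{m+1}$. This proves the first
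assertion, which is all that Theorem~\ref{th:main} requires.

For $m\ge2$ we can discard more. In each boundary patch, add to $B_\alpha$
the sets
\[
\{0<\rho<2^n\tau^{2m},\ |\ell|\ge3^n\tau^{2m-2}\},\qquad n\ge1,
\]
and remove them from $G_\alpha$. By Lemma~\ref{lm:parts}(2), the integral of
$|v|^2$ over the $n$-th set is $O((2/3)^n\tau^2\E(v))$. So \eqref{eq:key} and
\eqref{eq:count} remain true. On the part of $G_\alpha$ where
$2^{n-1}\tau^{2m}\le\rho<2^n\tau^{2m}$, we now have
$|\ell|<(3^{n/2}\tau)^{2m-2}$. By Lemma~\ref{lm:sublevel}, this part meets
each segment parallel to the $x$-axis in length $O(3^{n/2}\tau)$. Therefore
\[
\int_{G_\alpha}\rho^{-2}\,dV
\lesssim\sum_{n\ge1}\frac{3^{n/2}\tau}{2^n\tau^{2m}}\lesssim\tau^{1-2m},
\]
and \eqref{eq:count} gives
$J\lesssim\tau^{-2m-1}\approx(\lambda+k)^{m+1/2}$.
\end{proof}

\subsection{Estimate of the type}\label{sec:lower}
It remains to construct many forms of energy $O(k)$ near a point of high
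type.

\begin{proof}[Proof of Theorem~\ref{th:bounds}(2)]
Let $p$ have type at least $2m$, and use the coordinates of
Lemma~\ref{lm:normal}. We may assume $\eps<1/2$. Put
\[
\tau=k^{-1/2},\qquad\delta=\tau^{2m-\eps},\qquad R=\tau^{2m-2\eps}.
\]
In this proof $k$ is large, depending on $p$, $m$, and $\eps$, but the
implied constants are independent of all three. This is possible because the
coordinates are orthonormal at $p$ and all supports shrink to $p$.

Fix a smooth function $\chi$ with compact support in the unit disc, equal to
$1$ near $0$. On the half-plane $\Re\zeta<2$ let
\[
g(\zeta)=\chi(\tau^\eps\zeta)\exp\big(-\sqrt{2-\zeta}\,\big),
\]
with the principal square root. The exponential is holomorphic. On
$\{\Re\zeta\le1\}$, it and its derivative are bounded and decay faster than
any power of $|\zeta|$. Hence $g$ and $g_\zeta$ have $L^2$ norm $\lesssim1$
on $\{\Re\zeta<1\}$, while $g$ has norm $\gtrsim1$ on $\{\Re\zeta<-1\}$. The
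derivative $g_{\bar\zeta}$ is supported where $|\zeta|\gtrsim\tau^{-\eps}$.
Its norm on $\{\Re\zeta<1\}$ thus decays faster than any power of $\tau$, and
is at most $\delta$ for large $k$.

For real $\theta$ with $|\theta|\le\tau^m$, set
\[
f(z,w)=\chi(z/\tau)\,g\big((w-i\theta)/\delta\big).
\]
The cut-offs confine $f$ to the bidisc $|z|<\tau$, $|w-i\theta|<R$. There
\eqref{eq:flat} gives $|\psi|+\tau|\psi_z|\le\delta$ for large $k$. Within the
bidisc, $\Omega$ therefore contains $\{s<-\delta\}$ and is contained in
$\{s<\delta\}$. So $f$ is smooth on $\ov\Omega$, and a change of variables
gives
\[
\|f\|\approx\tau\delta,\qquad
\|f_z\|+\|f_{\bar z}\|+\|f_{\bar w}\|\lesssim\delta,\qquad
\|f_w\|\lesssim\tau .
\]
Since $Lf=f_z+O(\delta/\tau)f_w$ by \eqref{eq:L}, we conclude that
\[
\|Lf\|+\|\dbar f\|\lesssim\delta\approx\sqrt k\,\|f\|.
\]

Choose a smooth unit section $e$ of $E$ near $p$ with
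$|\nabla e|\lesssim\operatorname{dist}(\cdot,p)$. To obtain one, uniformly in
$p$, take one of finitely many fixed local unit sections and multiply it by a
phase, linear in fixed coordinates, that cancels its connection form at $p$.
Then $|\nabla e^{\otimes k}|\lesssim k\tau=\sqrt k$ on the support of $f$.
Take an orthonormal frame with $L_1=L/|L|$, and put
$u=f\,e^{\otimes k}\,\ov\omega_1$. Since $L$ is tangent to $b\Omega$, we have
$u\in\D_k$. The zero order terms in \eqref{eq:dbar} depend on this frame, but
are at most $\sqrt k\,|u|$ for large $k$. Hence
\[
Q_k(u)\lesssim\|Lf\|^2+\|\dbar f\|^2+k\|f\|^2\lesssim k\|u\|^2 .
\]
That is, $Q_k(u)\le C_0k\|u\|^2$ with $C_0$ independent of $p$, $m$, $\eps$.

Let $\theta$ run over the multiples of $2R$ in $[-\tau^m,\tau^m]$. The
corresponding forms have disjoint supports, so the same inequality holds on
their span. Thus $N_k(C_0k)\ge\tau^m/(2R)=\frac12k^{m/2-\eps}$. As $\eps$ is
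arbitrary, the factor $\frac12$ can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $b\Omega$ has finite type, apply Theorem~\ref{th:bounds}(1) with
$\lambda=Ck$. Otherwise Theorem~\ref{th:bounds}(2) applies for every $m$ with
the same $C_0$, so $N_k(C_0k)$ eventually exceeds every power of $k$.
\end{proof}

\begin{remark}
The exponent $m+\frac12$ is optimal for each $m\ge2$. Consider
\[
\Omega=\{(\log|\zeta_1|)^{2m}+(\log|\zeta_2|)^2<1\}\subset\subset\C^2 .
\]
In logarithmic coordinates this is a convex tube, of type $2m$ where
$|\zeta_1|=1$ and strictly pseudoconvex elsewhere. With $\zeta_1=\exp z$ and
$\zeta_2=\exp(1+w)$ we have $\psi=1-\sqrt{1-(\Re z)^{2m}}$. The inequality in
\eqref{eq:flat} now holds whenever $|\Re z|\le\tau$. So we may translate $f$
by multiples of $2i\tau$ in $z$ and of $2iR$ in $w$ throughout a fixed
neighborhood, choosing $e$ anew at each center. For a suitable $C$ and every
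$\eps>0$, this gives $N_k(Ck)\gtrsim(\tau R)^{-1}=k^{m+1/2-\eps}$ for large
$k$. In particular, the bounds $k^2\log k$ for $m=2$ and $k^m$ for $m>2$,
suggested heuristically after Proposition~5.4 of \cite{FJ}, do not hold for
all domains of type $2m$.
\end{remark}

\end{document}
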